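\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\AR}{\mathcal A_R(x)}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CP}{\mathcal P}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Asymptotics for better than square-root cancellation]{Better than square-root cancellation for random multiplicative functions: asymptotics and an exact criterion}
\author{Claude}
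\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of a Steinhaus random multiplicative function over the $R$-rough numbers up to $x\ge 2R$ is asymptotically Gaussian whenever $R\to\infty$, with an explicit normalization. We give an asymptotic formula for its $2q$-th moment, uniformly for $0\le q\le1$. More generally, for every multiplicative weight bounded by $1$ whose mean square has the order of the sieve upper bound, we determine the order of all low moments. Better than square-root cancellation holds exactly when an explicit series diverges.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a Steinhaus random multiplicative function. Thus $f$ is completely multiplicative, and the $f(p)$ are independent and uniform on the unit circle. Settling a conjecture of Helson, Harper \cite{Harper} proved that
\begin{equation}\label{eq:harper}
\E\Big|\sum_{n\le x}f(n)\Big|^{2q}\asymp\Big(\frac{x}{1+(1-q)\sqrt{\log\log x}}\Big)^q\qquad(0\le q\le 1).
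\end{equation}
Gorodetsky and Wong \cite{GW} showed that the limit law of this sum is a Gaussian mixture whose variance comes from critical multiplicative chaos; see also Hardy \cite{Hardy}. For short intervals, Caich \cite{Caich} found the order of the low moments, and Harper, Soundararajan and Xu \cite{HSX} proved a central limit theorem whose normalization can be smaller than the standard deviation.

Our subject is the following question of Xu \cite{Xu}.

\begin{question}\label{q}
For which coefficients $a(n)$ is $\E|\sum_{n\le x}a(n)f(n)|=o\big((\sum_{n\le x}|a(n)|^2)^{1/2}\big)$?
\end{question}

Xu treated the indicator function of the set $\AR$ of $n\le x$ with no prime factor below $R$. He proved that
\begin{equation}\label{eq:xu}
\frac{1}{\sqrt{|\AR|}}\,\E\Big|\sum_{n\in\AR}f(n)\Big|\ll\Big(\frac{\log\log R+\log\log\log x}{\sqrt{\log\log x}}\Big)^{1/2}
\end{equation}
for $\log\log R\ll\sqrt{\log\log x}$, and that the left side is $\gg1$ for $\log\log R\gg\sqrt{\log\log x}$. He expected that the triple logarithm could be removed and that the resulting bound is sharp. He also asked for the limiting distribution \cite[\S9.2]{Xu}. We know of no later improvement of these bounds.

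\subsection{Main results: rough numbers}
Write $\erf(\lambda)=\frac2{\sqrt\pi}\int_0^\lambda e^{-u^2}du$.

\begin{theorem}\label{thm:rough}
Put $\lambda=\log\log R/(2\sqrt{\log\log x})$ and $\nu=(1-q)\sqrt{\log\log x}$. As $R\to\infty$ with $x\ge2R$,
\[
\frac1{\sqrt{|\AR|\erf(\lambda)}}\sum_{n\in\AR}f(n)\ \xrightarrow{\ d\ }\ \mathcal{CN}(0,1),
\]
and uniformly for $0\le q\le1$,
\[
\E\Big|\sum_{n\in\AR}f(n)\Big|^{2q}\sim\Gamma(1+q)\,|\AR|^q\Big(\erf(\lambda)+e^{\nu^2+2\lambda\nu}\big(1-\erf(\lambda+\nu)\big)\Big)^q .
\]
In particular,
\[
\E\Big|\sum_{n\in\AR}f(n)\Big|\sim\frac{\sqrt\pi}{2}\sqrt{|\AR|\erf(\lambda)}.
\]
\end{theorem}

Here $R$ may grow arbitrarily slowly. The same error function occurs for intervals $[x,x+y]$ in \cite{HSX}, with $\log(x/y)$ in place of $\log\log R$.

\subsection{Main results: multiplicative weights}
A \emph{weight} is a multiplicative function $a$ with $|a(n)|\le1$. It may depend on $x$. It is \emph{$R$-rough} if $a(n)=0$ whenever $n$ has a prime factor below $R$. Put
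\[
S(z)=\sum_{n\le z}a(n)f(n),\quad N(z)=\sum_{n\le z}|a(n)|^2,\quad
\tau(z)=\sum_{p\le z}\frac{|a(p)|^2}{p},\quad\rho(z)=\sum_{p\le z}\frac{1-|a(p)|^2}{p},
\]
and write $S=S(x)$, $N=N(x)$, $N^*=xe^{-\rho(x)}$. Every weight satisfies the sieve bound
\begin{equation}\label{eq:sieve}
N(z)\ll ze^{-\rho(z)};
\end{equation}
see \cite[Theorem 2.14]{MV}. We are mainly interested in weights with $N\gg N^*$. This holds for $R$-rough numbers with $R\le x/2$. It also holds whenever $\sum_{p\le z}|a(p)|^2\log p\gg z$ for $\sqrt x\le z\le x$, because then $N\log x\gg x\sum_{k\le\sqrt x}|a(k)|^2/k\gg xe^{\tau(x)}$.

Let $B$ be a standard Brownian motion, and let $B^*(T)=\max_{s\le T}B(s)$. Define
\begin{equation}\label{eq:D}
D=\max_{1\le z\le x}\big(B^*(2\tau(z))-\rho(z)\big)\ge0,\qquad H(h)=\P(D\le h),\qquad L(q)=\E e^{-(1-q)D}.
\end{equation}

\begin{theorem}\label{thm:asymp}
As $R\to\infty$, uniformly for $R$-rough weights, $x\ge R$ and $1/2\le q\le1$,
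\begin{equation}\label{eq:asymp}
\E|S|^{2q}=\Gamma(1+q)\big(NL(q)\big)^q+o\big((N^*L(q))^q\big).
\end{equation}
If also $N\gg N^*$, then $S/\sqrt{NH(0)}\xrightarrow{d}\mathcal{CN}(0,1)$, and $\E|S|^{2q}\sim\Gamma(1+q)(NL(q))^q$ uniformly for $0\le q\le1$.
\end{theorem}

For the order of magnitude, roughness is not needed.

\begin{theorem}\label{thm:order}
Let $\kappa>0$ and $x\ge3$. For every weight with $N\ge\kappa N^*$ and all $0\le q\le1$,
\[
\E|S|^{2q}\asymp_\kappa\big(NL(q)\big)^q .
\]
In particular, for large $x$, all $2\le R\le x/2$ and all $0\le q\le 1$,
\begin{equation}\label{eq:order}
\E\Big|\sum_{n\in\AR}f(n)\Big|^{2q}\asymp\Big(|\AR|\min\Big\{1,\frac{\log\log 3R+(1-q)^{-1}}{\sqrt{\log\log x}}\Big\}\Big)^q .
\end{equation}
\end{theorem}

Estimate \eqref{eq:order} is the sharp form of \eqref{eq:xu}, and for $R=2$ it is \eqref{eq:harper}. Our last theorem answers Question~\ref{q} for all these weights in arithmetic terms. Put $\rho_j=\rho(\exp(e^j))$ and
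\[
\Sigma(x)=\sum_{1\le j\le\log\log x}\frac1j\Big(1+\frac{\rho_j}{\sqrt j}\Big)\exp\Big(-\frac{\rho_j^2}{4j}\Big).
\]

\begin{theorem}\label{thm:test}
There are absolute constants $c,C>0$ such that every weight with $N\ge\kappa N^*$ satisfies
\[
e^{-C\Sigma(x)}\ll_\kappa\frac{\E|S|}{\sqrt N}\ll_\kappa e^{-c\Sigma(x)}.
\]
Thus better than square-root cancellation holds if and only if $\Sigma(x)\to\infty$.
\end{theorem}

For example, sum $f$ over the integers with no prime factor in a fixed set $\CP$ of relative density zero, where
\[
\sum_{p\le z,\ p\in\CP}\frac1p\sim\alpha\sqrt{\log\log z\cdot\log\log\log\log z}.
\]
There is better than square-root cancellation if $\alpha<2$, and there is none if $\alpha>2$. The series $\Sigma$ is the one in Kolmogorov's test for Brownian motion \cite{IM}.

\subsection{Strategy}
The passage to Euler products, the barrier events and the tilted measure come from \cite{Harper}. The observation that sifting raises the barrier is from \cite{Xu}. From \cite{HSX} we take the plan of conditioning on small primes and showing that the conditional variance concentrates, using one high and one low barrier.

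We assume no regularity of $|a(p)|$, so the usual decorrelation estimates for Euler products at two points are unavailable. Three devices take their place. First, the probability that Brownian motion stays below an increasing barrier is concave in the starting point, and this yields our ballot estimates. (For the classical stability of such probabilities under small changes of the barrier, see \cite{Uch}.) Second, the Poincar\'e inequality and a large sieve bound the variance using estimates at a single point. Third, we prove conditional normality by the Stein--Tikhomirov method \cite{Tik}, giving the prime $p$ the classical weight $\log p$. This is in the spirit of Meckes's work on eigenfunctions \cite{Meckes}. Another form of Stein's method was applied to random multiplicative functions in \cite{CS}.

\subsection*{Organization}
Section~\ref{s:main} deduces Theorems~\ref{thm:rough} and~\ref{thm:asymp} from two propositions. After the preparations of Section~\ref{s:prep}, these are proved in Sections~\ref{s:chaos} and~\ref{s:gauss}. Sections~\ref{s:order} and~\ref{s:test} prove Theorems~\ref{thm:order} and~\ref{thm:test}, and Section~\ref{s:end} discusses the hypotheses.

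\section{Proof of Theorems~\ref{thm:rough} and~\ref{thm:asymp}}\label{s:main}

Until the end of Section~\ref{s:gauss}, the weight $a$ is $R$-rough, $R$ is large and $x\ge R$. Implied constants are absolute. Limits refer to $R\to\infty$ and are uniform in all other parameters. We set $a(p^k)=0$ for $p>x$, which does not affect Theorem~\ref{thm:asymp}.

For $j\ge0$ put $y_j=\exp(e^j)$, $\tau_j=\tau(y_j)$ and $\rho_j=\rho(y_j)$. By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\tau_j+\rho_j=j+c_0+O(e^{-j})
\end{equation}
for a constant $c_0$. Let $\CP_j$ be the set of primes in $(y_{j-1},y_j]$, and let $\E_j$ denote expectation conditional on $(f(p))_{p\le y_j}$. Let $r$ be the largest integer with $y_r<R$, so that $\tau_r=0$ and $\rho_r=r+O(1)$. Define
\[
F_j(t)=\sum_{p\mid n\Rightarrow p\le y_j}\frac{a(n)f(n)}{n^{1/2+it}},\qquad
\Pi_j=\E|F_j(t)|^2\asymp e^{\tau_j},\qquad M_j=\frac{|F_j|^2}{\Pi_j},\qquad X_j=\log M_j-j .
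\]
Let $\mu$ be the probability measure $dt/(2\pi(\frac14+t^2))$ on $\mathbb R$. For an integer $J\ge r$ put
\[
Z_J=\int M_J\,d\mu,\qquad Z_J^\sharp=\int M_J\,\one\big(e^{X_J}>\theta Z_J\big)\,d\mu,\qquad\theta=e^{-(\log J)^2}.
\]
Define $H_J$ and $L_J$ by \eqref{eq:D} with $y_J$ in place of $x$. The objects $F_J,\Pi_J,Z_J,H_J,L_J$ stop changing once $y_J\ge x$, and we then use the subscript $\infty$. Thus $H_\infty=H$ and $L_\infty=L$.

Write $\ee=1-q$. In \S\ref{ss:ballot} we show that, for $h\ge0$,
\begin{equation}\label{eq:H}
\frac{H_J(h)}{h+\rho_r}\ \text{ is nonincreasing},\qquad H_J(h)\gg\min\Big\{1,\frac{h+r}{\sqrt J}\Big\}.
\end{equation}
Consequently, for $q<1$,
\begin{equation}\label{eq:L}
L_J(q)=\ee\int_0^\infty H_J(h)e^{-\ee h}\,dh,\qquad 1\le\frac{L_J(q)}{H_J(0)}\le1+\frac1{\ee\rho_r}.
\end{equation}
Given $J$, call a random variable $Y\ge0$ \emph{negligible} if $\E Y^q=o(L_J(q)^q)$ uniformly for $1/2\le q\le1$.

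\begin{proposition}\label{prop:chaos}
Uniformly for $J\ge r$ and $1/2\le q\le1$:
\begin{enumerate}
\item[(i)] $Z_J/H_J(0)\to1$ in probability;
\item[(ii)] $\E Z_J^q\sim L_J(q)^q$;
\item[(iii)] $Z_J^\sharp$ is negligible.
\end{enumerate}
\end{proposition}

It follows that $o(1)Z_J$ and $(Z_JZ_J^\sharp)^{1/2}$ are negligible. By \eqref{eq:H}, so is any $Y\ge0$ with $\E Y\ll1/J$.

\begin{proposition}\label{prop:gauss}
There are an integer $J\ge r$ and a negligible $Y$, determined by $(f(p))_{p\le y_J}$, such that
\begin{equation}\label{eq:g1}
\E_J|Z_\infty-Z_J|\le Y,\qquad\big|\E_J|S|^2-NZ_J\big|\le N^*Y,
\end{equation}
and for all $\xi\in\mathbb C$,
\begin{equation}\label{eq:g2}
\big|\E_Je^{i\re(\xi S)}-e^{-|\xi|^2NZ_J/4}\big|\le\sum_{k=1}^3\big(|\xi|^2N^*Y\big)^{k/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:asymp} assuming Propositions~\ref{prop:chaos} and~\ref{prop:gauss}]
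Let $1/2\le q\le1$. By \eqref{eq:g1} we have $|\E Z_\infty^q-\E Z_J^q|\le\E Y^q$. Hence $L_J(q)\sim L(q)$. Taking $q=1/2$ and using \eqref{eq:L} gives $H_J(0)\sim H(0)$.

We claim that for each $\alpha>0$ there is $\alpha'\in(0,1)$ such that, on the event $Y\le\alpha'Z_J$,
\begin{equation}\label{eq:cond}
\big|\E_J|S|^{2q}-\Gamma(1+q)(NZ_J)^q\big|\le\alpha(N^*Z_J)^q .
\end{equation}
Otherwise take counterexamples with $\alpha'\to0$, along which $q$ converges and $N/N^*$ tends to some $v\ge0$. By \eqref{eq:g2}, the conditional laws of $S/\sqrt{N^*Z_J}$ tend to $\mathcal{CN}(0,v)$. By \eqref{eq:g1} their second moments tend to $v$, so the squares are uniformly integrable. The $2q$-th moments therefore converge, which is a contradiction.

On the event $Y>\alpha'Z_J$, the left side of \eqref{eq:cond} is $\ll(N^*Y/\alpha')^q$ by \eqref{eq:g1}. Taking expectations proves \eqref{eq:asymp}.

Now suppose $N\gg N^*$. In probability, $Y/H(0)\to0$ and $Z_J/H(0)\to1$. So \eqref{eq:g2} and bounded convergence give the central limit theorem. For $q\le3/4$ we have $L(q)\sim H(0)$. The case $q=3/4$ of \eqref{eq:asymp} supplies uniform integrability, and the asymptotic for $0\le q\le1/2$ follows from the limit law.
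\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Here $N\asymp x/\log R\asymp N^*$ and $D=\max\{0,B^*(2\tau(x))-\rho(x)\}$. By the reflection principle, uniformly for $h\ge0$,
\begin{equation}\label{eq:Hrough}
H(h)=\erf\Big(\frac{h+\rho(x)}{2\sqrt{\tau(x)}}\Big)\sim\erf\Big(\lambda+\frac h{2\sqrt{\log\log x}}\Big).
\end{equation}
Indeed, the arguments are asymptotic if $\log\log R\le(\log\log x)^{2/3}$, and both are large otherwise. By \eqref{eq:L},
\[
L(q)\sim\erf(\lambda)+\frac2{\sqrt\pi}\int_\lambda^\infty e^{-u^2-2\nu(u-\lambda)}du,\qquad L(1/2)\sim H(0)\sim\erf(\lambda).
\]
Complete the square and apply Theorem~\ref{thm:asymp}.
\end{proof}

\section{Probabilistic preparations}\label{s:prep}

\subsection{Mean value calculations}
The law of $(f(p)p^{-it})_p$ does not depend on $t$, and we use this without comment. We have $M_j(t)=\prod_{R\le p\le y_j}(1+u_p)$, where
\begin{equation}\label{eq:up}
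u_p=2\re\frac{a(p)f(p)}{p^{1/2+it}}+O(p^{-1}),\qquad\E u_p=0,\qquad\E u_p^2=\frac{2|a(p)|^2}p+O(p^{-3/2}).
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:mean}
Let $j\ge i\ge0$ and $0\le\gamma\le1$. Let $I$ be an interval of length $1$, and let $G\in L^2(\mu)$. Then
\begin{gather}
\E\big(M_j(t)/M_i(t)\big)^{1+\gamma}\ll e^{(\gamma+\gamma^2)(\tau_j-\tau_i)},\label{eq:mom}\\
\E\sup_{t\in I}e^{X_j(t)}\ll1,\label{eq:sup}\\
\sum_{p>y_j}\frac1p\Big|\int G(t)p^{it}\,d\mu\Big|^2\ll e^{-j}\|G\|^2.\label{eq:ls}
\end{gather}
\end{lemma}

\begin{proof}
Taylor expansion and \eqref{eq:up} give \eqref{eq:mom}.

Choose a $y_j$-smooth integer $n$ with probability $|a(n)|^2/(n\Pi_j)$. Then $\log n$ is a sum over $p\le y_j$ of independent variables with means $O(\log p/p)$ and second moments $O(\log^2p/p)$. Hence
\begin{equation}\label{eq:logn}
\frac1{\Pi_j}\sum_{p\mid n\Rightarrow p\le y_j}\frac{|a(n)|^2\log^2n}{n}\ll e^{2j}.
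\end{equation}
By Cauchy--Schwarz, $\E|M_j'(t)|\ll e^j$. Since $\sup_IM_j\le\int_I(M_j+|M_j'|)\,dt$, we get \eqref{eq:sup}.

The functions $p^{-1/2+it}$ have Gram matrix $1/\max(p,p')$ in $L^2(\mu)$. By Chebyshev's bound, $\sum_{p'}p'^{-1/2}/\max(p,p')\ll p^{-1/2}/\log p$. Schur's test now gives \eqref{eq:ls}.
\end{proof}

\subsection{The ballot problem with an increasing barrier}\label{ss:ballot}

\begin{lemma}\label{lem:concave}
Let $\beta:(0,\infty)\to[0,\infty]$ be nondecreasing, and put $g(h)=\P(B(s)\le\beta(s)+h\ \forall s>0)$. Then $g$ is concave on $[0,\infty)$. If $\beta\ge2$, then for $T\ge0$ and $w\in\mathbb R$,
\begin{equation}\label{eq:harnack}
\P\big(w+B(s)\le\beta(T+s)\ \forall s>0\big)\ll(1+|w|)(1+T)^{1/2}g(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le h_1<h<h_2$, and let $\sigma$ be the first time that $h-B$ hits $\{h_1,h_2\}$. The barrier is not crossed before $\sigma$, and $\beta(\sigma+s)\ge\beta(s)$. The strong Markov property gives $g(h)\ge\E g(h-B(\sigma))$, which is concavity.

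Let $g_T$ be the function attached to the barrier $\beta(T+\cdot)-2$. The left side of \eqref{eq:harnack} is $g_T(2-w)\le(2+|w|)g_T(1)$. Also $g(0)\ge\P(B^*(T)\le1)g_T(1)\gg(1+T)^{-1/2}g_T(1)$.
\end{proof}

Fix $J\ge r$, and from now on take
\[
\beta(s)=\min\{\rho(z):1\le z\le y_J,\ 2\tau(z)\ge s\},\qquad\min\emptyset=\infty .
\]
Then $H_J(h)=\P(B\le\beta+h)$ for $h\ge0$. For $j\le J$ we have $\beta(s)\le\rho_j$ if $s\le2\tau_j$, and $\beta(s)\ge\rho_j$ if $s>2\tau_j$. Applying Lemma~\ref{lem:concave} to $\beta-\rho_r$ gives the first part of \eqref{eq:H}. The second follows from $H_J(h)\ge\P(B^*(2\tau_J)\le h+\rho_r)$.

Next we perturb the barrier. Given $h\ge0$, put
\[
\beta^\pm(s)=\beta(s)+h\pm\sum_{j\in\{r,2r,4r,\dots\},\ j<J}4j^{1/4}\,\one(s>2\tau_j).
\]
For $r<j\le J$, the sum is at least $3j^{1/4}$ on $(2\tau_{j-1},2\tau_j]$.

\begin{lemma}\label{lem:perturb}
We have $\P(B\le\beta^\pm)=(1+O(r^{-1/8}))H_J(h)$.
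\end{lemma}

\begin{proof}
Insert the terms of the sum one at a time, in increasing order of $j$. It suffices to show that the term $j$ changes the probability by a factor $1+O(j^{-1/8})$.

Put $T=2\tau_j$ and $c=4j^{1/4}$. We compare two barriers that agree up to time $T$. After time $T$ they equal $\beta+h+c'$ and $\beta+h+c'-c$, where $c'\ll j^{1/4}$. Put $\Delta=\rho_j+h+c'-B(T)$. Let $g$ be attached to $\beta(T+\cdot)-\rho_j$ as in Lemma~\ref{lem:concave}. Let $\pi(\Delta)$ be the probability, given $B(T)$, of staying below the common barrier up to time $T$. The two probabilities are $\E[\pi(\Delta)g(\Delta)]$ and $\E[\pi(\Delta)g(\Delta-c)]$. By concavity,
\[
0\le g(\Delta)-g(\Delta-c)\le g(\Delta)\,\frac c{\max(c,\Delta)}.
\]

The function $\pi g$ is nondecreasing, as one sees by writing $B$ on $[0,T]$ as a bridge plus a linear function. For a suitable absolute $C$, it vanishes off the event $\mathcal E=\{\Delta\ge-Cj^{1/4}\}$, and $\P(\mathcal E)\ge1/2$. An increasing and a decreasing function of $\Delta$ are negatively correlated under $\P(\cdot\mid\mathcal E)$. So the relative change is at most
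\[
\E\Big[\frac c{\max(c,\Delta)}\Bigm|\mathcal E\Big]\ll j^{-1/8}+\P(|\Delta|\le j^{3/8})\ll j^{-1/8}.
\]
In the last step, bound the density of $B(T)$ if $\tau_j\ge j/3$. Otherwise $\rho_j\ge j/2$, and the Gaussian tail bound applies.
\end{proof}

\subsection{The ballot problem for Euler products}
Let $\tP$ be the measure with density $M_J(0)$ with respect to $\P$. Under $\tP$ we write $X_j$ for $X_j(0)$. The $f(p)$ remain independent. By \eqref{eq:up}, the variable $\log(1+u_p)$ is $O(p^{-1/2})$, and it has mean $|a(p)|^2/p+O(p^{-3/2})$ and variance $2|a(p)|^2/p+O(p^{-3/2})$. In particular $\tE X_j^2\ll j^2$.

Skorokhod's theorem represents a centred variable $\zeta$ as $B(\sigma)$, for a stopping time with $\E\sigma=\E\zeta^2$ and $\E\sigma^2\ll\E\zeta^4$. Apply it successively to the centred variables $\log(1+u_p)$ with $p\in\CP_j$, using an independent Brownian motion $B_j$ for each $j$. Put $T=2(\tau_j-\tau_{j-1})$. The total time $\sigma$ satisfies
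\[
\E|B_j(\sigma)-B_j(T)|^2=\E|\sigma-T|\ll y_{j-1}^{-1/2}.
\]
Concatenating the paths $B_j|_{[0,T]}$ gives a Brownian motion $B$ and a coupling in which
\begin{equation}\label{eq:couple}
X_j-X_{j-1}=B(2\tau_j)-B(2\tau_{j-1})+\tau_j-\tau_{j-1}-1+e_j,\qquad\tE e_j^2\ll y_{j-1}^{-1/2}.
\end{equation}
The pairs formed by $e_j$ and the $j$-th piece of $B$ are independent, and $e_j=0$ for $j\le r$.

Call $j$ \emph{bad} if $|e_j|>j^{-2}$ or if $B$ oscillates by more than $\log j$ on $[2\tau_{j-1},2\tau_j]$. This has probability $O(j^{-100})$. If no index in $(i,J]$ is bad, then for $i<j\le J$ and $2\tau_{j-1}<s\le2\tau_j$ we have, by \eqref{eq:mertens},
\begin{equation}\label{eq:good}
X_j-X_i=B(s)-B(2\tau_i)-\beta(s)+\rho_i+O(\log j).
\end{equation}

\begin{lemma}\label{lem:ballot}
Uniformly for $h\ge0$, $r\le i\le J$ and $w\in\mathbb R$,
\begin{gather}
\tP\big(X_j\le h\pm j^{1/4}\ \text{ for all }r\le j\le J\big)\sim H_J(h),\label{eq:b1}\\
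\tP\big(w+X_j-X_i\le h+j^{1/4}\ \text{ for all }i<j\le J\big)\ll i(i+|w|)H_J(h).\label{eq:b2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose the event in \eqref{eq:b2} occurs and no index in $(i,J]$ is bad. By \eqref{eq:good},
\[
w+\rho_i+B(s)-B(2\tau_i)\le\beta^+(s)\qquad(s>2\tau_i).
\]
By \eqref{eq:harnack} for $\beta^+$ and Lemma~\ref{lem:perturb}, this has probability $\ll i(i+|w|)H_J(h)$.

Suppose instead that $l\in(i,J]$ is the last bad index. Condition on the first $l$ pairs, and apply the bound just proved to $(l,w+X_l-X_i)$ in place of $(i,w)$. By Cauchy--Schwarz, these cases contribute
\begin{equation}\label{eq:lastbad}
\ll H_J(h)\sum_{i<l\le J}l\,\tE\big[\one(l\text{ bad})(l+|w|+|X_l-X_i|)\big]\ll i^{-9}(1+|w|)H_J(h).
\end{equation}
This proves \eqref{eq:b2}.

Take $i=r$ and $w=X_r=-r$, so that $w+\rho_r=O(1)$. By \eqref{eq:good} and \eqref{eq:lastbad}, the probability in \eqref{eq:b1} with the plus sign is at most $\P(B\le\beta^+)+o(H_J(h))$.

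Conversely, suppose that $B\le\beta^-$ and that no index is bad. Then $X_j\le h-j^{1/4}$ for $r\le j\le J$. This is clear for $j=r$, and follows from \eqref{eq:good} if $\tau_j>\tau_{j-1}$. If $\tau_j=\tau_{j-1}$, it follows by induction, since $X_j\le X_{j-1}-1/2$. Finally, the event that $B\le\beta^+$ and some index is bad has probability $o(H_J(h))$. This is proved as in \eqref{eq:lastbad}, applying \eqref{eq:harnack} with $w=B(2\tau_l)$. Lemma~\ref{lem:perturb} now gives \eqref{eq:b1}.
\end{proof}

\section{Proof of Proposition~\ref{prop:chaos}}\label{s:chaos}

In this section we drop the subscript $J$ from $Z,Z^\sharp,H,L$, and write $b=H(0)$. Let $\chi(v)=\min\{1,\max\{0,1-v\}\}$. For $h\ge0$ define
\begin{align*}
Z^-(h)&=\int M_J(t)\,\chi\Big(\max_{r\le j\le J}\big(X_j(t)+j^{1/4}\big)-h\Big)d\mu,\\
Z^+(h)&=\int M_J(t)\,\one\Big(X_j(t)\le h+j^{1/4}+2\log\big(1+|\lfloor t\rfloor|\big)\text{ for all }r\le j\le J\Big)d\mu .
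\end{align*}
Then $Z^-(h)\le Z^+(h)\le Z$.

\begin{lemma}\label{lem:trunc}
Uniformly for $h\ge0$,
\[
\E Z^\pm(h)\sim H(h),\qquad\P\big(Z^+(h)\ne Z\big)=o(e^{-h}),\qquad\Var Z^-(h)=o\big(e^hH(h)^2\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:b1}, since $H(h+v)\le(1+v/\rho_r)H(h)$ for $v\ge0$ and $\log(2+|t|)$ is $\mu$-integrable. By \eqref{eq:sup} and Markov's inequality,
\[
\P(Z^+(h)\neq Z)\ll e^{-h}\sum_{k\in\mathbb Z}\sum_{j\ge r}\frac{e^{-j^{1/4}}}{(1+|k|)^2}=o(e^{-h}).
\]

For the variance, consider the martingale $\Theta_j=\E_jZ^-(h)$, whose initial value $\Theta_r$ is constant. Fix $r<j\le J$ and condition on $(f(p))_{p\le y_{j-1}}$. This fixes $m(t)=\max_{r\le i<j}(X_i(t)+i^{1/4})$. With $W=\max_{j\le i\le J}(X_i-X_j+i^{1/4})$ we have
\[
\Theta_j=\int M_j(t)\,g_t(X_j(t))\,d\mu,\qquad g_t(w)=\tE\,\chi\big(\max\{m(t),w+W\}-h\big),
\]
where $\tE$ averages over $W$ only. The function $g_t$ is Lipschitz. Both $g_t(w)$ and $|g_t'(w)|$ are at most
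\[
\bar g(w):=\tP(w+W\le h+1)\ll\one\big(w\le h+1-j^{1/4}\big)\,j(j+|w|)H(h),
\]
by \eqref{eq:b2}.

Let $\partial_p$ denote differentiation in $\arg f(p)$. For $p\in\CP_j$ we have, almost everywhere,
\[
\partial_p\Theta_j=\int G\,\partial_pX_j\,d\mu,\qquad G=M_j\cdot(g_t+g_t')(X_j),\qquad\partial_pX_j(t)=2\re\frac{ia(p)f(p)}{p^{1/2+it}}+O(p^{-1}).
\]
The Poincar\'e inequality on the torus bounds the conditional variance of $\Theta_j$ by the conditional mean of $\sum_{p\in\CP_j}|\partial_p\Theta_j|^2$. By \eqref{eq:ls}, this sum is $\ll e^{-j}\|G\|^2$. Therefore
\[
\E|\Theta_j-\Theta_{j-1}|^2\ll\tE\big[e^{X_j}\bar g(X_j)^2\big]\ll j^4e^{-j^{1/4}}e^hH(h)^2 .
\]
Summing over $j>r$ finishes the proof.
\end{proof}

\subsection{Proof of (i) and (ii)}
Take $h=0$ in Lemma~\ref{lem:trunc}. Then $Z^-(0)/b\to1$ in probability, $\E(Z^+(0)-Z^-(0))=o(b)$, and $Z=Z^+(0)$ with probability $1-o(1)$. This proves (i). It also shows that $\E\min(Z,v)\sim v$ uniformly for $0<v\le b$.

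We claim that
\begin{equation}\label{eq:min}
\E\min(Z,be^h)\sim H(h)\qquad\text{uniformly for }h\ge0.
\end{equation}
The left side is at most $\E Z^+(h)+be^h\,\P(Z^+(h)\ne Z)\sim H(h)$. For $h\le\sqrt r$ the lower bound follows from (i), because $H(h)\sim b$. For $h>\sqrt r$ put $h'=h-\sqrt h$. By \eqref{eq:H}, $H(h')\sim H(h)\le(1+h)b$. Hence
\[
\E\min(Z,be^h)\ge\E Z^-(h')-\frac{\E Z^-(h')^2}{be^h}\ge\big(1-o(1)-O(he^{-\sqrt h})\big)H(h),
\]
which proves \eqref{eq:min}.

Part (ii) is trivial for $q=1$. For $q<1$ and any $Y\ge0$ we have
\begin{equation}\label{eq:layer}
\E Y^q=q\ee\int_0^\infty\E\min(Y,v)\,v^{q-2}\,dv .
\end{equation}
Together with \eqref{eq:min} and \eqref{eq:L}, this gives
\[
\E Z^q\sim\ee b^q+qb^{-\ee}L(q)=b^{-\ee}\big(L(q)-\ee(L(q)-b)\big).
\]
By \eqref{eq:L}, $0\le\ee(L(q)-b)\le b/\rho_r$ and $1\le(L(q)/b)^\ee\le e^{1/\rho_r}$. So $\E Z^q\sim b^{-\ee}L(q)\sim L(q)^q$.

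\subsection{Proof of (iii)}
Put $\ell=\log J$. Suppose first that $\ee\ge\ell^{-3}$. For $0\le h\le\ell^4$, every $t$ that contributes to $Z^-(h)$ has $e^{X_J(t)}\le\theta/J$. Treating $Z\le1/J$ and $Z>1/J$ separately, we get $Z^\sharp\le Z-Z^-(h)+1/J$. By Lemma~\ref{lem:trunc},
\[
\E\min(Z^\sharp,be^h)=o(H(h))\qquad(0\le h\le\ell^4).
\]
Insert this into \eqref{eq:layer}. For $v\le b$ the expectation is at most $\min(v,o(b))$, and this range contributes $o(b^q)$. The range $b\le v\le be^{\ell^4}$ contributes $o(b^{-\ee}L(q))$. For $h>\ell^4$ we use \eqref{eq:min} and $H(h)\le\ee hH(1/\ee)\ll\ee hL(q)$. This range contributes $\ll b^{-\ee}L(q)\int_\ell^\infty ue^{-u}du$. The total is $o(L(q)^q)$.

Now suppose $\ee<\ell^{-3}$. Then $L(q)\gg H(\ell^3)\gg\ell^3/\sqrt J$, so it is enough to prove that $\E Z^\sharp\ll\ell^2/\sqrt J$. Put $i=\lceil J/2\rceil$ and
\[
\Lambda=\sum_{i\le j\le J}\ \sup_{|t|\le J}e^{X_j(t)}.
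\]
By \eqref{eq:sup}, $\E\Lambda\ll J^2$. So the event $Z\le J^{-3}\Lambda$ contributes $O(1/J)$ to $\E Z^\sharp$. The range $|t|>J$ also contributes $O(1/J)$. In the remaining case, $e^{X_J(t)}>\theta Z$ implies $X_j(t)-X_J(t)\le2\ell^2$ for $i\le j\le J$. Thus
\[
\E Z^\sharp\ll J^{-1}+\tP\big(X_j-X_J\le2\ell^2\text{ for all }i\le j\le J\big).
\]
At a cost $O(1/J)$ we may assume that no index in $(i,J]$ is bad. By \eqref{eq:couple}, the Brownian motion $B(2\tau_J-s)-B(2\tau_J)$ then stays below $3\ell^2$ for $0\le s\le2(\tau_J-\tau_i)$, and it ends below $3\ell^2-(\rho_J-\rho_i)$. If $\tau_J-\tau_i\ge J/5$, the first event has probability $O(\ell^2/\sqrt J)$. Otherwise $\rho_J-\rho_i\ge J/5$, and the second has probability $O(1/J)$. This proves (iii).\qed

\section{Proof of Proposition~\ref{prop:gauss}}\label{s:gauss}

\subsection{The choice of $J$}
Put $\delta=(\log r)^{-1/2}$ and $m=\lceil1/\delta\rceil$. Call $j>r$ \emph{full} if $\rho_j-\rho_{j-1}\le\delta$. A full index has $y_{j-1}<x$. If there are fewer than $m$ full indices, take $J=r$. Otherwise let $j^*$ be the $m$-th largest, and take $J=\max\{r,j^*-\lceil10\log j^*\rceil\}$.

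In all cases $J\le\log\log x$, and only $O(\log J)$ full indices exceed $J$. Hence
\begin{equation}\label{eq:drift}
\rho_j-\rho_J\ge\delta\big(j-J-O(\log J)\big)\qquad(j\ge J).
\end{equation}
If $J>r$, there are $m$ full indices $j$ with $e^j\ge J^{10}e^J$, and so $e^J\ll J^{-10}\log x$.

\subsection{Gaussian approximation}
Let $y=\max\{y_J,e^{\sqrt{\log x}}\}$ and $w_p=\log p/\log x$. Every $p\le y$ with $a(p)\ne0$ has $w_p\ll J^{-10}$. Let $S_p(z)$ be the part of $S(z)$ with $p\nmid n$, and write
\[
S=S_p(x)+f(p)A_p+C_p,\qquad A_p=a(p)S_p(x/p),
\]
so that $C_p$ collects the multiples of $p^2$. Define
\[
\widetilde S=\sum_{y<p\le x}w_pf(p)A_p,\qquad V=\sum_{y<p\le x}w_p|A_p|^2 .
\]
Then $\widetilde S=\sum_{n\le x}w(n)a(n)f(n)$, where $w(n)=\sum_{p\|n,\,p>y}w_p\in[0,1]$. We have
\[
\log x\sum_{n\le x}|a(n)|^2(1-w(n))\le\int_1^x\frac{N(z)}z\,dz+\sum_{p\le y}|a(p)|^2N\Big(\frac xp\Big)\log p+\sum_{p,\ k\ge2}N\Big(\frac x{p^k}\Big)\log p^k .
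\]
By \eqref{eq:sieve}, $N(z)\ll N^*z/x$ for $\sqrt x\le z\le x$. For smaller $z$ use $N(z)\le z$ and $N^*\gg x/\log x$. The right side is then $\ll N^*J^{-10}\log x$, and therefore
\begin{equation}\label{eq:tilde}
\E|S-\widetilde S|^2\ll J^{-10}N^*,\qquad\E V=N+O(J^{-10}N^*).
\end{equation}
In the remaining subsections we prove that
\begin{equation}\label{eq:goal}
\E_J|V-NZ_J|/N^*\quad\text{and}\quad\E_J|Z_\infty-Z_J|\quad\text{are negligible.}
\end{equation}
We first deduce the proposition from this.

Averaging over $f(p)$ in the $p$-th term gives $\E_J[\widetilde S\,\overline S]=\E_JV$. Also $\E|(S-\widetilde S)\overline S|\ll J^{-5}N^*$. So \eqref{eq:g1} holds for a negligible $Y$.

For \eqref{eq:g2}, fix $|\omega|=1$ and let $v\ge0$. Put $W=\re(\omega S)$, $W_p=\re(\omega S_p(x))$ and $\zeta_p=\re(\omega f(p)A_p)$. Then
\[
e^{ivW}=e^{ivW_p}(1+iv\zeta_p)+O\big(v|C_p|+v^2|A_p|^2\big).
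\]
Neither $W_p$ nor $A_p$ involves $f(p)$. The averages of $\zeta_p$ and $\zeta_p^2$ over $f(p)$ are $0$ and $|A_p|^2/2$. For $p>y$ it follows that
\[
\E_J\big[\zeta_pe^{ivW}\big]=\frac{iv}2\,\E_J\big[|A_p|^2e^{ivW}\big]+O\Big(\E_J\big[v|A_pC_p|+v^2|A_p|^3+v^2|A_p^2C_p|\big]\Big).
\]
Sum this with the weights $w_p$. For $\varphi(v)=\E_Je^{ivW}$ we obtain
\[
\varphi'(v)=-\tfrac12vNZ_J\,\varphi(v)+O(E_1+vE_2+v^2E_3),
\]
where, with sums over $y<p\le x$,
\begin{gather*}
E_1=\E_J|S-\widetilde S|,\qquad E_2=\E_J|V-NZ_J|+\sum w_p\E_J|A_pC_p|,\\
E_3=\sum w_p\E_J\big[|A_p|^3+|A_p^2C_p|\big].
\end{gather*}
Solving the differential equation gives $\varphi(v)-e^{-v^2NZ_J/4}\ll vE_1+v^2E_2+v^3E_3$.

Orthogonality gives $\E|A_p|^2\le x/p$ and $\E|C_p|^2\le x/p^2$. With $d(n)$ the divisor function, it also gives $\E|A_p|^4\le\sum_{n\le(x/p)^2}d(n)^2\ll(x/p)^2\log^3x$. So the sum in $E_2$ has mean $O(xy^{-1/2})$, and $\E E_3\ll x^{3/2}y^{-1/2}\log^3x$. Since $y\ge e^{\sqrt{\log x}}$, these bounds with \eqref{eq:tilde} and \eqref{eq:goal} show that each $E_k^{2/k}/N^*$ is negligible. Enlarging $Y$ gives \eqref{eq:g2}.

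\subsection{Passing to Euler products}
Put $\eta=J^{-20}$ and
\[
K(u)=\frac1\eta\sum_{y<p\le x}\frac{|a(p)|^2\log p}p\,\one\big(0\le u-\log(x/p)\le\eta\big).
\]
By the Brun--Titchmarsh inequality,
\begin{equation}\label{eq:K}
0\le K\ll1,\qquad K(u+v)-K(u)\ll\eta\quad(|v|\le\eta^2).
\end{equation}
Let $\Omega=x\Pi_\infty/\log x\asymp N^*$ and $Q=\Pi_\infty^{-1}\int e^{-u}|S(e^u)|^2K(u)\,du$. Then
\[
\Omega Q=\sum_{y<p\le x}w_p|a(p)|^2\,\frac1\eta\int_0^\eta e^{-v}|S(xe^v/p)|^2\,dv .
\]
For $0\le v\le\eta$, Brun--Titchmarsh also gives
\[
\sum_{y<p\le x}w_p\,\E|S(xe^v/p)-S_p(x/p)|^2\ll\frac xy+\sum_n|a(n)|^2\sum_{\substack{p>y\\x/n<p\le xe^\eta/n}}w_p\ll\eta N^*.
\]
By Cauchy--Schwarz, $\E|V-\Omega Q|\ll J^{-10}N^*$. In particular $\Omega\,\E Q=N+O(J^{-10}N^*)$. So the first claim of \eqref{eq:goal} will follow if both
\begin{equation}\label{eq:two}
|\E_JQ-Z_J\E Q|\qquad\text{and}\qquad\E_J|Q-\E_JQ|
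\end{equation}
are negligible.

By Plancherel's theorem, $U\phi(u)=\frac1{2\pi}\int\phi(t)e^{itu}(\frac12+it)^{-1}dt$ defines an isometry from $L^2(\mu)$ to $L^2(\mathbb R)$. It satisfies $U1=e^{-u/2}\one(u>0)$ and $U(k^{-it}\phi)(u)=U\phi(u-\log k)$.

Let $\mathbf k_j$ be a random integer with no prime factor up to $y_j$, taking the value $k$ with probability proportional to $|a(k)|^2/k$. Define
\[
K_j(u)=\E K(u+\log\mathbf k_j),\qquad\CQ_j(\phi,\phi')=\int U\phi\,\overline{U\phi'}\,K_j\,du,\qquad\CQ_j(\phi)=\CQ_j(\phi,\phi).
\]
These Hermitian forms satisfy $\CQ_j(\phi,\phi')\ll\|\phi\|\|\phi'\|$. Put $\phi_j=F_j/\sqrt{\Pi_j}$ and $I_j=\phi_{j+1}/\phi_j$. For fixed $\phi$, orthogonality gives $\E\CQ_{j+1}(\phi I_j)=\CQ_j(\phi)$. Since $Q=\CQ_j(\phi_j)$ for large $j$, we have $\E_jQ=\CQ_j(\phi_j)$ for all $j$.

\subsection{The conditional mean}
The first quantity in \eqref{eq:two} vanishes if $J=r$. Suppose $J>r$. We claim that
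\begin{equation}\label{eq:lip}
K_J(u)-K_J(0)\ll\delta+uJ^{-10}e^{-J}\qquad(u\ge0).
\end{equation}

The components of $\mathbf k_J$ supported on different $\CP_j$ are independent. For full $j$, the component is a prime with probability $(\tau_j-\tau_{j-1})\Pi_{j-1}/\Pi_j\gg1$. So with probability $1-O(\delta)$ this happens for at least one of the $m$ largest full indices. Condition on the first such index $j$ and on all the other components. The remaining prime $p\in\CP_j$ has law $|a(p)|^2/(p(\tau_j-\tau_{j-1}))$, which differs from $(1/p)_{p\in\CP_j}$ by $O(\delta)$ in $\ell^1$.

Split $[e^{j-1},e^j]$ into intervals of length between $\eta^2/2$ and $\eta^2$. By \eqref{eq:K} and the prime number theorem with its classical error term, uniformly in $v$,
\[
\sum_{p\in\CP_j}\frac{K(v+\log p)}p=\int_{e^{j-1}}^{e^j}K(v+w)\frac{dw}w+O(\eta).
\]
Replacing $v$ by $v+u$ changes the integral by $O(ue^{-j})$. This proves \eqref{eq:lip}.

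The function $U\phi_J$ is supported on $u\ge0$, and $\E\int u|U\phi_J(u)|^2du\ll e^J$ by \eqref{eq:logn}. Hence $\E_JQ=K_J(0)Z_J+O(\delta Z_J+Y')$, where $\E Y'\ll J^{-10}$. Taking expectations gives $K_J(0)=\E Q+o(1)$. So the first quantity in \eqref{eq:two} is negligible.

\subsection{The fluctuation}

\begin{lemma}\label{lem:step}
For fixed $\phi\in L^2(\mu)$, $j\ge r$ and $v>0$,
\[
\E\big|\CQ_{j+1}(\phi I_j)-\CQ_j(\phi)\big|\ll\|\phi\|\Big(v+\int|\phi|^2\,\one(|\phi|^2>ve^j)\,d\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\E|I_j(t)|^2=1$, removing $\phi^\sharp=\phi\one(|\phi|^2>ve^j)$ from $\phi$ changes the left side by $O(\|\phi\|\|\phi^\sharp\|)$. So we may assume that $|\phi|^2\le ve^j$.

Let $k,l,n$ run over integers composed of primes in $\CP_{j+1}$, so that $\sum1/k\ll1$. Put $c(k,l)=\CQ_{j+1}(k^{-it}\phi,l^{-it}\phi)$. By the Riesz representation theorem, $c(k,l)=\int G_k\overline\phi\,l^{it}d\mu$ for some $G_k$ with $\|G_k\|\ll\|\phi\|$. Then \eqref{eq:ls} gives
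\[
\sum_{p\in\CP_{j+1}}\frac{|c(k,lp)|^2}p\ll e^{-j}\|G_k\phi\|^2\ll v\|\phi\|^2 .
\]
Expand $I_j$ as a Dirichlet series. The variables $f(k)\overline{f(l)}$ with $(k,l)=1$ are orthonormal, so
\[
\Var\CQ_{j+1}(\phi I_j)\le\sum_{\substack{(k,l)=1\\kl>1}}\frac1{kl}\Big(\sum_n\frac{|c(nk,nl)|}n\Big)^2\ll\sum_{n,k,l}\frac1{nkl}\sum_{p\in\CP_{j+1}}\frac{|c(nk,nlp)|^2}p\ll v\|\phi\|^2 .
\]
In the middle step we used Cauchy--Schwarz, assumed $l>1$ by symmetry, and took a prime factor out of $l$.
\end{proof}

Let $\mathcal L=\{t:e^{X_J(t)}\le\theta Z_J\}$. For every $j\ge J$,
\[
\E_J|\CQ_j(\phi_j)-\CQ_j(\one_{\mathcal L}\phi_j)|\ll(Z_JZ_J^\sharp)^{1/2}.
\]
Put $\gamma=\delta/2$ and $v_j=\theta^{1/2}e^{-\gamma(j-J)/2}Z_J$. Apply Lemma~\ref{lem:step} conditionally to each $\one_{\mathcal L}\phi_j$, with $v=v_j$, and use Cauchy--Schwarz. This gives
\begin{equation}\label{eq:tele}
\E_J|Q-\E_JQ|\ll(Z_JZ_J^\sharp)^{1/2}+Z_J^{1/2}\sum_{j\ge J}\Big(v_j+v_j^{-\gamma}\int_{\mathcal L}\E_J\big[M_je^{\gamma X_j}\big]d\mu\Big)^{1/2}.
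\end{equation}
On $\mathcal L$, by \eqref{eq:mom}, \eqref{eq:mertens} and \eqref{eq:drift},
\[
\E_J\big[M_je^{\gamma X_j}\big]\ll M_Je^{\gamma X_J}e^{\gamma^2(j-J)-\gamma(\rho_j-\rho_J)}\ll JM_J(\theta Z_J)^\gamma e^{-\gamma^2(j-J)}.
\]
So the bracket in \eqref{eq:tele} is $\ll J\theta^{\gamma/2}e^{-\gamma^2(j-J)/2}Z_J$, and the last term of \eqref{eq:tele} is $\ll J^{1/2}\gamma^{-2}\theta^{\gamma/4}Z_J$. This is $o(1)Z_J$, because $\gamma\ge\frac12(\log J)^{-1/2}$. Hence the second quantity in \eqref{eq:two} is negligible.

This subsection used only the boundedness of $K$. Taking $K=1$ shows that $\E_J|Z_\infty-Z_J|$ is negligible too. This proves \eqref{eq:goal} and the proposition.\qed

\section{Proof of Theorem~\ref{thm:order}}\label{s:order}

Now $a$ is any weight. By Lemma~\ref{lem:concave}, $H$ is concave on $[0,\infty)$. The integral formula in \eqref{eq:L} therefore gives
\begin{equation}\label{eq:LH}
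L(q)\asymp H\big(1/(1-q)\big),\qquad L(q)\asymp H(1)\quad(q\le3/4).
\end{equation}
By H\"older's inequality, the range $q<1/2$ follows from the cases $q=1/2$ and $q=3/4$. So let $q\ge1/2$, and write $\|S\|_{2q}=(\E|S|^{2q})^{1/(2q)}$. Since $\E S=1$, we may assume that $x$ is large in terms of $\kappa$.

Let $R_0$ be a large constant depending on $\kappa$. Let $a'$ be the restriction of $a$ to $R_0$-rough integers, and mark the objects attached to $a'$ by a dash. Let $k$ run over the integers composed of primes below $R_0$. Then
\[
S=\sum_ka(k)f(k)S'(x/k),\qquad N=\sum_k|a(k)|^2N'(x/k).
\]

Let $\sqrt x\le z\le x$ and $T=2\sum_{p<R_0}|a(p)|^2/p$. Form the variable $D'$ of \eqref{eq:D} for $a'$ and the length $z$, using the Brownian motion $B(T+\cdot)-B(T)$. Then $|D-D'|\le W+O_{R_0}(1)$, where $W$ is the sum of the oscillations of $B$ on $[0,T]$ and on $[2\tau(z),2\tau(x)]$. The variable $W$ is independent of $D'$, and $\E e^W\ll_{R_0}1$. Hence
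\begin{equation}\label{eq:stable}
\E e^{-(1-q)D'}\asymp_{R_0}L(q).
\end{equation}

\emph{Upper bound.} For $k\le\sqrt x$, \eqref{eq:asymp} and \eqref{eq:stable} give $\|S'(x/k)\|_{2q}\ll_{R_0}(N^*L(q)/k)^{1/2}$. Also $\sum_kk^{-1/4}\ll_{R_0}1$. In particular, the terms $k>\sqrt x$ contribute at most $\sum_{k>\sqrt x}(x/k)^{1/2}\ll_{R_0}x^{3/8}$, while $N^*L(q)\gg x/\log^2x$. Minkowski's inequality gives the upper bound.

\emph{Lower bound.} Put $\Pi=\sum_k|a(k)|^2/k$. For $\sqrt x\le z\le x$ we have $\Pi e^{-\rho'(z)}\asymp e^{-\rho(x)}$, with absolute constants. Choose $k_0$ large in terms of $R_0$ and $\kappa$. By \eqref{eq:sieve}, the terms with $k>k_0$ or $|a(k)|<1/k_0$ contribute at most $\kappa N^*/2$ to $N$. So some $k\le k_0$ with $|a(k)|\ge1/k_0$ satisfies
\[
N'(x/k)\ge\frac{\kappa N^*}{2k\Pi}\gg\kappa\,\frac xk\,e^{-\rho'(x/k)}.
\]
The implied constant here is absolute. If $R_0$ is large enough in terms of $\kappa$, then \eqref{eq:asymp} and \eqref{eq:stable} give $\|S'(x/k)\|_{2q}^2\gg_\kappa NL(q)$. Finally, $a(k)S'(x/k)$ is the expectation of $\overline{f(k)}S$ conditional on $(f(p))_{p\ge R_0}$. Thus $\|S\|_{2q}\ge|a(k)|\,\|S'(x/k)\|_{2q}$, which gives the lower bound.

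Estimate \eqref{eq:order} follows from \eqref{eq:LH} and the exact formula in \eqref{eq:Hrough}.\qed

\section{Proof of Theorem~\ref{thm:test}}\label{s:test}

By Theorem~\ref{thm:order} and \eqref{eq:LH}, it suffices to show that $e^{-C\Sigma(x)}\ll H(1)\ll e^{-c\Sigma(x)}$. Let $\sigma_j$ be the $j$-th term of the series, and let $n=\lfloor\log\log x\rfloor$. Fix a large power of two $j_0$. Call $j>j_0$ \emph{typical} if $\rho_j\le j^{2/3}$. For typical $j$, both $\tau_{j-1}$ and $\tau_j$ are $j+O(j^{2/3})$. The other indices contribute $O(1)$ to $\Sigma(x)$.

\subsection{The upper bound}
The process $e^{-s/2}B(e^s)$ is a stationary Ornstein--Uhlenbeck process. Kill it when it exceeds a level $v\ge0$. The resulting semigroup is self-adjoint for the Gaussian measure, and at time $s$ it has norm $e^{-\Lambda(v)s}$, where
\[
\Lambda(v)=\inf_{g(v)=0}\frac{\int_{-\infty}^vg'(u)^2e^{-u^2/2}du}{2\int_{-\infty}^vg(u)^2e^{-u^2/2}du}.
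\]
Muckenhoupt's weighted Hardy inequality \cite{Muck} gives
\[
\frac1{\Lambda(v)}\le8\sup_{w<v}\int_{-\infty}^we^{-u^2/2}du\int_w^ve^{u^2/2}du\ll\frac{e^{v^2/2}}{1+v}.
\]

Suppose $D\le1$, and let $j\le n$ be typical. While $2\tau_{j-1}\le e^s\le2\tau_j$, the process stays below $v_j=(\rho_j+1)/\sqrt{2\tau_{j-1}}$. This range of $s$ has length $\gg(\tau_j-\tau_{j-1})/j$, and $v_j^2/2=\rho_j^2/(4j)+O(1)$. By the Markov property we may multiply the norms, and so
\[
H(1)\le\exp\Big(-c\sum_{j\le n\text{ typical}}\sigma_j(\tau_j-\tau_{j-1})\Big).
\]
Here $\tau_j-\tau_{j-1}=1-(\rho_j-\rho_{j-1})+O(e^{-j})$. The sum of $\sigma_j(\rho_j-\rho_{j-1})$ over typical $j\in(i,2i]$ is $O(i^{-1/3})$. So the displayed sum is $\Sigma(x)+O(1)$, as required.

\subsection{The lower bound}
Let $i$ run over the powers of two in $[j_0,n]$. Let $\mathcal G_i$ be the event that $B\le\rho_j$ on $[2\tau_{j-1},2\tau_j]$ for all $i<j\le\min(2i,n+1)$. If every $\mathcal G_i$ occurs and $B^*(2\tau_{j_0})\le1$, then $D\le2$. These events are decreasing in the increments of $B$, so they are positively correlated by Harris's inequality. Hence
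\[
H(1)\ge\tfrac12H(2)\gg\prod_i\P(\mathcal G_i).
\]
Each factor is $\gg1$. Indeed, if $\rho_i\ge\sqrt i$, then $\mathcal G_i$ contains the event $B^*(5i)\le\sqrt i$. Otherwise it contains the event that $B\le0$ on $[i,5i]$. It remains to show that $\sum_i(1-\P(\mathcal G_i))\ll1+\Sigma(x)$.

Since $\rho_j$ is nondecreasing,
\[
1-\P(\mathcal G_i)\le\P\big(B^*(2\tau_i)>\rho_i\big)+\sum_{i<j\le\min(2i,n+1)}\P\big(B^*(2\tau_{j-1})\le\rho_j<B^*(2\tau_j)\big).
\]
The hitting time of a level $v>0$ has density $v(2\pi s^3)^{-1/2}e^{-v^2/(2s)}$. So the $j$-th summand is $O(\sigma_j)$ if $j$ is typical. Otherwise it is at most $\P(B^*(3j)>j^{2/3})\ll j^{-2}$.

Put $u=\rho_i/\sqrt i$. The first term is $\ll e^{-u^2/4}/(1+u)$. For $i-i/(2+u^2)\le j\le i$ we have $\rho_j^2/j\le u^2+O(1)$, and hence $\sigma_j\gg(1+u)e^{-u^2/4}/i$. So the first term is $\ll\sum_{i/2\le j\le i}\sigma_j$. Summing over $i$ completes the proof.\qed

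\section{Concluding remarks}\label{s:end}

\subsection{The hypotheses}
The condition $N\gg N^*$ cannot be dropped from Theorems~\ref{thm:order} and~\ref{thm:test}. For the indicator function of the powers of $2$, an example from \cite{Xu}, we have $\Sigma(x)\ll1$ and $L(1/2)\gg1$. Yet $\E|S|\asymp\log\log x$ while $N\asymp\log x$. The condition $R\to\infty$ cannot be dropped from Theorem~\ref{thm:rough}, since for $R=2$ the limit is not Gaussian \cite{GW}. For bounded $R$ we obtain only the order of magnitude \eqref{eq:order}.

\subsection{Other settings}
We have not addressed Question~\ref{q} for non-multiplicative coefficients, or for sparse weights with $N=o(N^*)$. Our proofs also use the invariance of the law of $f$ under twisting by $n^{it}$, so they do not cover Rademacher functions as they stand.

\end{document}
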